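\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}

\title{Polygons and integral points in rank two Betti moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
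We give a short proof of the theorem of Coccia and Litt that integral points are potentially dense in the relative $\SL_2$- and $\PGL_2$-character varieties of a smooth quasi-projective variety. A general rank two representation of a punctured surface group is encoded by a plane polygon whose vertices satisfy no equation, and it is integral as soon as consecutive vertices form integral bases. Closed surfaces then require a single Dehn twist. Higher dimensions follow from the factorization theorems of Corlette--Simpson and Loray--Pereira--Touzet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\overline Y$ be a smooth connected complex projective variety, $D=D_1\cup\dots\cup D_n$ a simple normal crossings divisor on it, and $Y=\overline Y\setminus D$. Choose a meridian $\gamma_i\in\pi_1(Y)$ of each component $D_i$. For $G=\SL_{2,\ZZ}$ or $\PGL_{2,\ZZ}$, write $X_G(Y)$ for the categorical quotient of the affine scheme $\Hom(\pi_1(Y),G)$ by conjugation. Evaluation on the meridians maps $X_G(Y)$ to the $n$-th power of the adjoint quotient $G/_{\mathrm{ad}}G$. The fiber over a point $\underline C$ is the \emph{relative character variety} $X_{G,\underline C}(Y)$.

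Coccia and Litt conjecture that such varieties have a potentially dense set of integral points for every Chevalley group \cite[Conjecture 1.1.1]{CL}, and they prove the following case \cite[Theorem 1.1.2]{CL}. Our purpose is to give a simpler proof.

\begin{theorem}[Coccia--Litt]\label{thm:main}
Let $G$ be $\SL_{2,\ZZ}$ or $\PGL_{2,\ZZ}$, let $K$ be a number field, and let $\underline C\in(G/_{\mathrm{ad}}G)(\OO_K)^n$. For some finite extension $L/K$, the Zariski closure of $X_{G,\underline C}(Y)(\OO_L)$ contains $X_{G,\underline C}(Y)_K$.
\end{theorem}

The main step is the case of a punctured surface (Section~\ref{sec:punctured}). We take an eigenvector of one boundary monodromy and follow it through the surface relation. This traces out a polygon in $\CC^2$, with one edge for each remaining puncture and four for each handle. If consecutive vertices are independent, the polygon determines the representation, and every such polygon occurs. Integral representations are thus obtained by choosing vectors whose consecutive determinants are units, which is easy. The argument is the same for all genera and all boundary traces. Closed surfaces are treated in Section~\ref{sec:closed}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

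The only deep input is the factorization theorem of \cite{CS,LPT}, stated below as Theorem~\ref{thm:CS}. It is used in \cite{CL} for the same purpose, and it plays no role in our results on surfaces.

\subsection{Motivation and related work}
Theorem~\ref{thm:main} extends the rank two case of Simpson's conjecture on the integrality of rigid local systems \cite{Simpson} to components of positive dimension; see \cite[\S1.2]{CL} for more background.

For surfaces, the proof in \cite{CL} combines Whang's description of the fibers of the trace map of a pants decomposition \cite{Whang} with a criterion for a mapping class group orbit to be dense. An integral point meeting the criterion is then glued together from subsurfaces, in several cases according to the topological type. A parallel development handles the $\PGL_2$-representations of closed surface groups that do not lift. None of this is needed here. That method also yields a single dense orbit and a bound on the degree of the field extension for curves, two supplements to Theorem~\ref{thm:main} that we do not reprove.

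A recent preprint of OpenAI \cite{OAI} proves potential density for $\SL_r$-character varieties of curves in every rank, with quasi-unipotent boundary monodromy, by an induction on the rank for diagrams of filtered local systems. It passes to closed surfaces by cutting along a nonseparating curve whose eigenvalues differ by units and then applying Dehn twists. Section~\ref{sec:closed} follows this strategy. However, \cite{OAI} concludes by an infinitesimal computation at an explicit representation and an irreducibility theorem proved by counting points over finite fields, and we replace both by a count of codimensions. Adjoining roots of all units to normalize determinants is also a device of \cite{OAI}, and the golden ratio is already used for gluing in \cite{CL}.

Our polygons are elementary relatives of Coxeter's friezes \cite{Coxeter}, of the coordinates of Penner \cite{Penner} and Fock--Goncharov \cite{FG}, and of Mellit's cell decompositions \cite{Mellit}, though we use no result from these works. Section~\ref{sec:proof} follows the outline of \cite[\S7]{CL}.

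\section{Notation}\label{sec:notation}

Number fields are subfields of $\CC$. Varieties are identified with their complex points and may be reducible. The words open, closed and dense refer to the Zariski topology. We use the following notation:
\begin{itemize}
\item $[A,B]=ABA^{-1}B^{-1}$, and $e=(1,0)\in\CC^2$;
\item for $g\geq 0$, a tuple $k=(k_1,\dots,k_s)$ of algebraic integers and a sign $\epsilon=\pm1$, we let $R_{g,k,\epsilon}$ be the variety of tuples
\[
(A_1,B_1,\dots,A_g,B_g,M_1,\dots,M_s)\in\GL_2(\CC)^{2g}\times\SL_2(\CC)^s
\]
such that $\tr M_j=k_j$ for all $j$ and
\[
[A_1,B_1]\cdots[A_g,B_g]\,M_1\cdots M_s=\epsilon I;
\]
\item a tuple of matrices is \emph{$L$-integral} if all its members lie in $\GL_2(\OO_L)$.
\end{itemize}
Three standard facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] If $\OO_L^\times$ is infinite, then $\OO_L^a\times(\OO_L^\times)^b$ is dense in $\CC^a\times(\CC^\times)^b$.
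\item[(F2)] Since $\SL_2(\ZZ)$ is dense in $\SL_2(\CC)$, the closure of a set of tuples that is stable under conjugation by $\SL_2(\ZZ)$ is stable under conjugation by $\GL_2(\CC)$.
\item[(F3)] An irreducible complex variety is not a countable union of proper closed subsets.
\end{enumerate}

\section{Construction of integral representations}\label{sec:punctured}

This section proves the following statement about punctured surfaces.

\begin{proposition}\label{prop:punctured}
Let $s\geq1$. Let $L$ be a number field with infinite unit group that contains the roots of $T^2-k_jT+1$ for all $j$. Then the $L$-integral points are dense in $R_{g,k,\epsilon}$.
\end{proposition}

These roots are units of $\OO_L$, so we may fix $\lambda\in\OO_L^\times$ with $\lambda+\lambda^{-1}=\epsilon k_s$. Put $m=s-1$, $N=4g+m$, and
\[
P=[A_1,B_1]\cdots[A_g,B_g]\,M_1\cdots M_m.
\]
The defining relation says that $M_s=\epsilon P^{-1}$. The condition $\tr M_s=k_s$ then says that $\lambda$ is an eigenvalue of $P$. Hence every point of $R_{g,k,\epsilon}$ is conjugate to a point of
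\[
S=\{(A_1,B_1,\dots,A_g,B_g,M_1,\dots,M_m)\ :\ \det M_j=1,\ \tr M_j=k_j,\ Pe=\lambda e\}.
\]
By (F2), it is enough to show that the $L$-integral points are dense in $S$.

\subsection{The polygon of a representation}
Fix a point of $S$. Starting at $e$, apply the factors of $P$ one at a time, from right to left, and record a path in $\CC^2\setminus\{0\}$ as follows.
\begin{itemize}
\item A factor $M=M_j$, applied to the vector $x$, contributes one edge, from $x$ to $Mx$. We say that this edge belongs to $M$.
\item A factor $[A,B]=[A_i,B_i]$, applied to $x$, contributes the four edges of the path
\[
(u_0,u_1,u_2,u_3,u_4)=(BAz,\ Bz,\ z,\ Az,\ ABz),\qquad z=(BA)^{-1}x,
\]
which runs from $x$ to $[A,B]x$. Note that
\begin{equation}\label{eq:pairing}
A\colon(u_1,u_2)\mapsto(u_4,u_3),\qquad B\colon(u_2,u_3)\mapsto(u_1,u_0).
\end{equation}
The two edges in the first formula belong to $A$, and the other two belong to $B$.
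\end{itemize}
The result is a sequence $v_0=e,\ v_1,\ \dots,\ v_N=\lambda e$, which we call the \emph{polygon} of the point. An edge is \emph{degenerate} if its endpoints are proportional. For $N\geq2$, let $S^\circ\subset S$ be the locus with no degenerate edge. For $N\leq1$, put $S^\circ=\emptyset$; in that case every edge is degenerate.

\begin{lemma}\label{lem:polygon}
The $L$-integral points are dense in $S^\circ$.
\end{lemma}

\begin{proof}
Assume $N\geq2$. Let $U\subset(\CC^2)^{N-1}$ be the open set of sequences $v_0=e,v_1,\dots,v_N=\lambda e$ in which any two consecutive vectors form a basis. Given such a sequence, define the matrices $A_i,B_i$ by \eqref{eq:pairing}. If $(x,y)$ is the edge belonging to $M_j$, define $M_j$ by
\begin{equation}\label{eq:companion}
M_jx=y,\qquad M_jy=k_jy-x.
\end{equation}
Then $M_j$ has determinant $1$ and trace $k_j$. Moreover \eqref{eq:pairing} gives $BAu_2=u_0$ and $ABu_2=u_4$, so that $[A,B]u_0=u_4$. Thus $Pe=\lambda e$, and we have defined a morphism $U\to S^\circ$. It is surjective, because a point of $S^\circ$ and its polygon satisfy \eqref{eq:pairing} and, by Cayley--Hamilton, \eqref{eq:companion}.

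If any two consecutive vectors form a basis of $\OO_L^2$, the matrices so defined lie in $\GL_2(\OO_L)$. It remains to see that such sequences are dense in $U$. Write $v_j=b_j\cdot(t_j,1)$ for $0<j<N$. The determinants of consecutive vectors are
\[
b_1,\qquad b_jb_{j+1}(t_j-t_{j+1})\quad(1\leq j\leq N-2),\qquad -\lambda b_{N-1}.
\]
The functions $t_1$, $b_j$ and $t_j-t_{j+1}$ are coordinates on a dense open subset of $U$. Choose $t_1$ in $\OO_L$ and all the others in $\OO_L^\times$, and apply (F1).
\end{proof}

\subsection{Degenerate polygons}

\begin{lemma}\label{lem:degenerate}
Every point of $S$ lies in the closure of $S^\circ$ or consists of upper triangular matrices.
\end{lemma}

\begin{proof}
The matrices of determinant $1$ and trace $k_j$ form a surface. So $S$ is cut out by two equations in a variety of pure dimension $8g+2m=2N$, and each of its irreducible components has dimension at least $2N-2$.

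By \eqref{eq:pairing}, the two edges belonging to $A_i$ (or to $B_i$) are either both nondegenerate, or both degenerate with the same ratio of endpoints. Call a matrix of the tuple degenerate if its edges are, and stratify $S$ by the set of degenerate matrices. If all matrices are degenerate, then every vertex is a multiple of $e$, so all the matrices are upper triangular. It therefore suffices to show that a stratum with both degenerate and nondegenerate matrices has dimension less than $2N-2$.

Suppose that $a$ of the $A_i,B_i$ and $c$ of the $M_j$ are degenerate. Single out one of the $N-2a-c$ nondegenerate edges, and walk towards it from both $v_0$ and $v_N$. This shows that the polygon is determined by one vector for each other nondegenerate edge, together with the ratios along the degenerate edges. These ratios depend on at most $a$ parameters, since the ratio belonging to $M_j$ is a root of $T^2-k_jT+1$.

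Now fix the polygon. The nondegenerate matrices are determined by \eqref{eq:pairing} and \eqref{eq:companion}. A degenerate $A_i$ or $B_i$ is prescribed on one nonzero vector, which leaves two parameters. A degenerate $M_j$ has a prescribed eigenvector and prescribed eigenvalues, which leaves one. The stratum therefore has dimension at most
\[
2(N-2a-c-1)+a+(2a+c)=2N-2-(a+c)<2N-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:punctured}]
By Lemmas~\ref{lem:polygon} and~\ref{lem:degenerate}, only the upper triangular points of $S$ remain. Given one, keep the diagonal entries of the $M_j$, which lie in $\OO_L^\times$, and let all other entries on or above the diagonal vary. Commutators of upper triangular matrices fix $e$, so the equation $Pe=\lambda e$ continues to hold. We obtain a copy of $(\CC^\times)^{4g}\times\CC^{2g+m}$ in $S$ through the given point, and its $L$-integral points are dense by (F1).
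\end{proof}

\section{Closed surfaces}\label{sec:closed}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi+\varphi^{-1}=\sqrt5$ and $\varphi-\varphi^{-1}=1$. In this section $L=\QQ(\sqrt5)$. Its ring of integers $\OO_L=\ZZ[\varphi]$ is a principal ideal domain with infinite unit group.

\begin{proposition}\label{prop:closed}
For $g\geq2$ and $\epsilon=\pm1$, the $L$-integral points are dense in $R=R_{g,\emptyset,\epsilon}$.
\end{proposition}

Let $V\subset R$ be the closure of the $L$-integral points. We write a point of $R$ as $(\dots,A,B)$, where $(A,B)=(A_g,B_g)$.

\subsection{Cutting a handle}
Let $\mathcal C$ be the set of matrices of determinant $1$ and trace $\sqrt5$. It is the conjugacy class of $\Phi=\diag(\varphi,\varphi^{-1})$, and it is closed under inversion.

\begin{lemma}\label{lem:cut}
The locus $H=\{(\dots,A,B)\in R: A\in\mathcal C\}$ is contained in $V$.
\end{lemma}

\begin{proof}
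Replacing $(A,B)$ by $(M_1,M_2)=(A,BA^{-1}B^{-1})$ defines a morphism
\[
\pi\colon H\longrightarrow R_{g-1,(\sqrt5,\sqrt5),\epsilon}.
\]
It is a base change of the map $\mathcal C\times\GL_2(\CC)\to\mathcal C\times\mathcal C$ given by the same formula. The latter is an equivariant map of homogeneous spaces for $\GL_2(\CC)^2$, hence smooth. So $\pi$ is open. By Proposition~\ref{prop:punctured}, every nonempty open subset of $H$ meets the fiber over some $L$-integral point. It thus suffices to show that $L$-integral points are dense in each such fiber.

If $M\in\mathcal C$ has entries in $\OO_L$, then $M-\varphi^{-1}I$ is an idempotent endomorphism of $\OO_L^2$ of rank one. Its image and kernel are free, so $M$ is conjugate to $\Phi$ under $\GL_2(\OO_L)$. Write $M_1^{-1}=U_1\Phi U_1^{-1}$ and $M_2=U_2\Phi U_2^{-1}$ with $U_1,U_2\in\GL_2(\OO_L)$. The fiber is given by $A=M_1$ and $B=U_2\Delta U_1^{-1}$, with $\Delta$ any invertible diagonal matrix, and (F1) applies.
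\end{proof}

\subsection{Twisting a handle}
Let $E\subset\GL_2(\CC)$ be the set of matrices whose ratio of eigenvalues is a root of unity. It is a countable union of hypersurfaces, and it contains the invertible matrices of trace zero.

\begin{lemma}\label{lem:twist}
Let $(\dots,A,B)\in R$. If $B\notin E$, and $\tr A$ and $\tr AB$ are not both zero, then $(\dots,A,B)\in V$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $B$ is diagonal. The diagonal entries $a,d$ of $A$ are then not both zero, so we can solve
\[
az+dz'=\sqrt5,\qquad zz'\det A=1.
\]
Put $\Delta=\diag(z,z')$. Then $[A\Delta,B]=[A,B]$ and $A\Delta\in\mathcal C$, so $(\dots,A\Delta,B)\in V$ by Lemma~\ref{lem:cut}.

For $u\in\OO_L^\times$ and $j\in\ZZ$, the substitution $A_g\mapsto uA_gB_g^{\,j}$ is an automorphism of $R$; for $u=1$ it is a power of a Dehn twist. It permutes the $L$-integral points and hence preserves $V$. Therefore $(\dots,A\Delta\cdot uB^j,B)\in V$ for all $u$ and $j$. As $B\notin E$, the matrices $uB^j$ are dense in the diagonal torus, which contains $\Delta^{-1}$. Hence $(\dots,A,B)\in V$.
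\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Call a pair $(A,B)$ \emph{special} if at least two of $A$, $B$, $AB$ lie in $E$. Any two of these three matrices serve as coordinates on $\GL_2(\CC)^2$. So the tuples in $\GL_2(\CC)^{2g}$ all of whose pairs $(A_i,B_i)$ are special lie in a countable union of subvarieties of codimension $2g\geq4$. On the other hand, $R$ is a fiber of a morphism $\GL_2(\CC)^{2g}\to\SL_2(\CC)$, so its components have codimension at most $3$. By (F3), the points with a nonspecial pair are dense in $R$.

Take such a point. Both $R$ and $V$ are preserved by cyclic permutations of the pairs and by the reversal $(A_1,B_1,\dots,A_g,B_g)\mapsto(B_g,A_g,\dots,B_1,A_1)$. Using these symmetries, we may assume that the last pair $(A,B)$ is nonspecial and that $B\notin E$. Since $A$ and $AB$ do not both lie in $E$, Lemma~\ref{lem:twist} shows that the point lies in $V$.
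\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $\Gamma=\pi_1(Y)$, a finitely presented group. Let $\chi=\tr$ on $\SL_2$ and $\chi=\tr^2/\det$ on $\PGL_2$. In both cases $\chi$ is an invariant function defined over $\ZZ$, and it is a coordinate on the complex adjoint quotient. An element of $\PGL_2(\CC)$ with eigenvalue ratio $r$ has $\chi=r+2+r^{-1}$, which is an algebraic integer exactly when $r$ is an algebraic unit.

\begin{definition}
A representation $\rho\colon\Gamma\to G(\CC)$ is \emph{admissible} if every $\chi(\rho(\gamma_i))$ is an algebraic integer. It is \emph{$L$-integral} if it takes values in $\SL_2(\OO_L)$ (for $G=\SL_2$), or in the image of $\GL_2(\OO_L)$ (for $G=\PGL_2$). Set
\[
\Hom_\rho=\{\rho'\colon\Gamma\to G(\CC)\ :\ \chi(\rho'(\gamma_i))=\chi(\rho(\gamma_i))\text{ for all }i\}.
\]
We call $\rho$ \emph{approximable} if, for some number field $L$, it lies in the closure of the $L$-integral points of $\Hom_\rho$.
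\end{definition}

By (F2), approximability is invariant under conjugation.

\subsection{Representations that factor through orbicurves}
An \emph{orbicurve} $Z$ is a smooth connected curve with finitely many marked points, each carrying an integer weight $\geq2$. Its orbifold fundamental group $\pi_1(Z)$ is generated by elements $a_1,b_1,\dots,a_g,b_g$ and by loops $c_j$ around the punctures and the marked points. The relations are $\prod[a_i,b_i]\prod c_j=1$, and $c_j^{w_j}=1$ for each marked point of weight $w_j$. A nonconstant morphism from a smooth variety to $Z$ is a morphism to the underlying curve under which each marked point pulls back to a divisor divisible by its weight.

The next result is \cite[Theorem 1]{CS} when the monodromy at infinity is quasi-unipotent, and \cite[Theorem A]{LPT} when it is not.

\begin{theorem}[Corlette--Simpson, Loray--Pereira--Touzet]\label{thm:CS}
Let $Q$ be a smooth connected complex quasi-projective variety, and let $\widetilde\rho\colon\pi_1(Q)\to\SL_2(\CC)$ have dense image. Then $\widetilde\rho$ is conjugate to a representation into $\SL_2(\OO_L)$ for some number field $L$, or its projectivization is $\sigma\circ f_*$ for a morphism $f\colon Q\to Z$ to an orbicurve and a representation $\sigma\colon\pi_1(Z)\to\PGL_2(\CC)$.
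\end{theorem}

We also need this for projective representations that do not lift to $\SL_2$. A construction in the style of Godeaux and Serre removes the obstruction.

\begin{corollary}\label{cor:CS}
Let $\rho\colon\Gamma\to\PGL_2(\CC)$ have dense image. Then $\rho$ is conjugate to an $L$-integral representation for some $L$, or $\rho=\sigma\circ f_*$ for a nonconstant morphism $f\colon Y\to Z$ to an orbicurve and a representation $\sigma$ of $\pi_1(Z)$.
\end{corollary}

\begin{proof}
Let $\widetilde\Gamma=\Gamma\times_{\PGL_2(\CC)}\SL_2(\CC)$, a central extension of $\Gamma$ by $\{\pm1\}$, and let $\widetilde\rho$ be its projection to $\SL_2(\CC)$. The image of $\widetilde\rho$ is a finitely generated linear group, hence residually finite by Malcev's theorem. So there is a homomorphism $\tau\colon\widetilde\Gamma\to\SL_\ell(\CC)$, for some $\ell$, with finite image and with $\tau(-1)\neq I$. With $\widetilde Y$ the universal cover of $Y$, set
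\[
Q=(\widetilde Y\times\SL_\ell(\CC))/\widetilde\Gamma,
\]
where $\widetilde\Gamma$ acts on the second factor by translation through $\tau$. The action is free and $\SL_\ell(\CC)$ is simply connected, so $\pi_1(Q)=\widetilde\Gamma$. Also $Q$ is the quotient of $Y'\times\SL_\ell(\CC)$ by a free action of the finite group $\tau(\widetilde\Gamma)$, where $Y'=\widetilde Y/\ker\tau$ is a finite \'etale cover of $Y$. Hence $Q$ is a smooth quasi-projective variety. The projection $q\colon Q\to Y$ is smooth and surjective, its fibers are covered by $\SL_\ell(\CC)$, and it induces the surjection $\widetilde\Gamma\to\Gamma$.

Apply Theorem~\ref{thm:CS} to $\widetilde\rho$. In the first case we are done. In the second, we obtain a nonconstant morphism $Q\to Z$. The group $\pi_1(Z)$ has a dense representation in $\PGL_2(\CC)$, so it is not virtually abelian, and the universal cover of $Z$ is the disk (see \cite[\S2]{CS}). Every holomorphic map $\SL_\ell(\CC)\to Z$ lifts to the disk and is therefore constant, by Liouville's theorem. So $Q\to Z$ is constant on the fibers of $q$. Since $q$ is smooth and surjective, the map to the underlying curve descends to $Y$, and so do the divisibility conditions. This gives $f$, and $\rho=\sigma\circ f_*$ because $q_*$ is surjective.
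\end{proof}

\begin{lemma}\label{lem:dense}
An admissible $\rho\colon\Gamma\to\PGL_2(\CC)$ with dense image is approximable.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:CS} we may assume $\rho=\sigma\circ f_*$ with $f\colon Y\to Z$ nonconstant. We first compare the loops $\gamma_i$ and $c_j$. Let $T\subset\overline Y$ be a general complete intersection curve ($T=\overline Y$ if $Y$ is a curve). It meets every $D_i$, it meets $D$ transversally at smooth points, and $f$ is nonconstant on $T\cap Y$. So $f$ induces a surjection $\overline f$ from $T$ to the smooth completion of the curve underlying $Z$. A small loop around a point $x\in T\cap D_i$ is a meridian of $D_i$, and $f$ carries it to a positive power of a small loop around $\overline f(x)$. Every puncture of $Z$ is the image of such a point $x$. Therefore:
\begin{enumerate}
\item[(a)] each $f_*\gamma_i$ is trivial or conjugate to a power of some $c_j$;
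\item[(b)] if $c_j$ surrounds a puncture, a nonzero power of $c_j$ is conjugate to some $f_*\gamma_i$.
\end{enumerate}
By (b) and admissibility, the eigenvalue ratio of $\sigma(c_j)$ is an algebraic unit at each puncture. The same holds at the marked points, where $\sigma(c_j)$ has finite order.

Discard those $c_j$ with $\sigma(c_j)=1$, and lift the images under $\sigma$ of the other generators to $\SL_2(\CC)$. The lifts form a point of some $R_{g,k,\epsilon}$, the traces $k_j$ being algebraic integers by the previous paragraph. If no $c_j$ remains, then $g\geq2$, because $\rho$ has nonabelian image. In all cases, Proposition~\ref{prop:punctured} or~\ref{prop:closed} gives a number field $L$ whose integral points are dense in $R_{g,k,\epsilon}$.

Conversely, any point of $R_{g,k,\epsilon}$ defines a representation $\sigma'\colon\pi_1(Z)\to\PGL_2(\CC)$ that kills the discarded loops. Indeed, at a remaining marked point $\sigma(c_j)$ is nontrivial of finite order, so $k_j\neq\pm2$. Then $\sigma'(c_j)$ is conjugate to $\sigma(c_j)$, and the relation $c_j^{w_j}=1$ is respected. The representations $\sigma'$ and $\sigma$ have the same value of $\chi$ on every power of every $c_j$, so $\sigma'\circ f_*\in\Hom_\rho$ by (a). We have thus defined a morphism $R_{g,k,\epsilon}\to\Hom_\rho$ which preserves $L$-integrality and whose image contains $\rho$.
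\end{proof}

\subsection{Representations with small image}

\begin{lemma}\label{lem:small}
An admissible $\rho\colon\Gamma\to\PGL_2(\CC)$ whose image is finite, or normalizes a maximal torus, is approximable.
\end{lemma}

\begin{proof}
If the image is finite, so is its preimage in $\SL_2(\CC)$. A finite matrix group is conjugate to one with entries in the ring of integers of a number field, which settles this case.

Otherwise, conjugate $\rho$ into the group $\CC^\times\rtimes\ZZ/2$ generated by the classes of the matrices $\diag(t,1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its image lies in $\Lambda\rtimes\ZZ/2$ for a finitely generated subgroup $\Lambda\subset\CC^\times$. Let $\Lambda_0\subset\Lambda$ be the subgroup of algebraic units. The quotient $\Lambda/\Lambda_0$ is torsion-free, so $\Lambda\cong\Lambda_0\times\ZZ^d$. Hence the homomorphisms $\psi\colon\Lambda\to\CC^\times$ that restrict to the inclusion on $\Lambda_0$ are parametrized by $(\CC^\times)^d$.

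Composing $\rho$ with $\psi\rtimes\mathrm{id}$ gives an algebraic family of representations $\rho_\psi$ containing $\rho$. If $\rho(\gamma_i)$ is diagonal, it lies in $\Lambda_0$ by admissibility, and $\rho_\psi(\gamma_i)=\rho(\gamma_i)$. If it is antidiagonal, so is $\rho_\psi(\gamma_i)$, and $\chi$ vanishes on both. Thus $\rho_\psi\in\Hom_\rho$. Choose a number field $L\supset\Lambda_0$ with infinite unit group. The points of $(\OO_L^\times)^d$ give $L$-integral members of the family, and they are dense by (F1).
\end{proof}

\subsection{Passing to $\SL_2$}

\begin{lemma}\label{lem:lift}
If the projectivization $\overline\rho$ of $\rho\colon\Gamma\to\SL_2(\CC)$ is approximable, then so is $\rho$.
\end{lemma}

\begin{proof}
Fix a finite presentation of $\Gamma$ with $h$ generators, and regard representations as $h$-tuples. Suppose $\overline\rho$ lies in the closure of the set $J$ of $L$-integral points of $\Hom_{\overline\rho}$. The map $p\colon\SL_2(\CC)^h\to\PGL_2(\CC)^h$ is \'etale, hence open, so $\rho$ lies in the closure of $p^{-1}(J)$.

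On $p^{-1}(\Hom_{\overline\rho})$, each relator takes only the values $\pm I$, and the trace of a word representing $\gamma_i$ takes only the values $\pm\tr\rho(\gamma_i)$. So $\Hom_\rho$ is open in $p^{-1}(\Hom_{\overline\rho})$, and $\rho$ lies in the closure of $p^{-1}(J)\cap\Hom_\rho$. The matrices occurring in $p^{-1}(J)$ have the form $\pm M/\sqrt{\det M}$ with $M\in\GL_2(\OO_L)$. They lie in $\SL_2(\OO_{L'})$, where $L'=L(\sqrt u:u\in\OO_L^\times)$. This is a number field because $\OO_L^\times$ is finitely generated.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X=X_{G,\underline C}(Y)$. Any $x\in X(\CC)$ is the class of an admissible representation $\rho\colon\Gamma\to G(\CC)$. If $\rho$ is conjugate to an upper triangular representation, replace it by the diagonal part. This is a limit of conjugates of $\rho$, so it also represents $x$.

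A proper algebraic subgroup of $\PGL_2(\CC)$ is finite, lies in a Borel subgroup, or normalizes a maximal torus. So the image of $\rho$ in $\PGL_2(\CC)$ is now dense, is finite, or normalizes a maximal torus. By Lemmas~\ref{lem:dense}, \ref{lem:small} and~\ref{lem:lift}, $\rho$ is approximable. For $L\supset K$, the $L$-integral points of $\Hom_\rho$ map to $\OO_L$-points of $X$. Hence $x$ lies in the closure of $X(\OO_L)$ for some finite extension $L/K$, depending on $x$.

There are only countably many number fields. By (F3), each irreducible component of $X(\CC)$ is therefore contained in the closure of $X(\OO_L)$ for a single $L$. There are finitely many components, and over the compositum of the corresponding fields the integral points are dense in $X(\CC)$. Their closure in $X$ then contains $X_K$.
\end{proof}

\begin{thebibliography}{Wha20}

\bibitem[CL25]{CL}
S.~Coccia and D.~Litt,
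\emph{Density of integral points in the Betti moduli of quasi-projective varieties},
arXiv:2507.00167, 2025.

\bibitem[CS08]{CS}
K.~Corlette and C.~Simpson,
\emph{On the classification of rank-two representations of quasiprojective fundamental groups},
Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem[Cox71]{Coxeter}
H.~S.~M.~Coxeter,
\emph{Frieze patterns},
Acta Arith. \textbf{18} (1971), 297--310.

\bibitem[FG06]{FG}
V.~Fock and A.~Goncharov,
\emph{Moduli spaces of local systems and higher Teichm\"uller theory},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[LPT16]{LPT}
F.~Loray, J.~V.~Pereira and F.~Touzet,
\emph{Representations of quasi-projective groups, flat connections and transversely projective foliations},
J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem[Mel19]{Mellit}
A.~Mellit,
\emph{Cell decompositions of character varieties},
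arXiv:1905.10685, 2019.

\bibitem[OAI26]{OAI}
OpenAI,
\emph{Integral points on character varieties of curves},
preprint, September 25, 2026, \url{https://github.com/openai/math}.

\bibitem[Pen87]{Penner}
R.~C.~Penner,
\emph{The decorated Teichm\"uller space of punctured surfaces},
Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem[Sim92]{Simpson}
C.~Simpson,
\emph{Higgs bundles and local systems},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\bibitem[Wha20]{Whang}
J.~P.~Whang,
\emph{Arithmetic of curves on moduli of local systems},
Algebra Number Theory \textbf{14} (2020), 2575--2605.

\end{thebibliography}

\end{document}
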